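# An optimal Seshadri criterion for separation of jets in arbitrary characteristic

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $L$ be an ample line bundle on a smooth projective $n$-fold $X$. By theorems of Demailly in characteristic zero and of Murayama in positive characteristic, $\omega_X\otimes L$ separates $\ell$-jets at $x$ whenever $\varepsilon(L;x)>n+\ell$. We show that curves need to supply only $1+\ell$ of these $n+\ell$ units of positivity. If $\varepsilon_d$ is the analogue of the Seshadri constant for $d$-dimensional subvarieties, it suffices to have $\varepsilon_d\ge c_d$ for a nondecreasing sequence with $\ell/c_1+\sum_d 1/c_d<1$. This condition is optimal throughout its range, and the criterion holds in every characteristic and at $F$-injective points. We also prove a sharp criterion involving only the Seshadri constant and the volume, a version for pairs, and a characterization of projective space with no Fano hypothesis.

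## 1. Introduction

Sections of adjoint bundles $\omega_X\otimes L$ are a basic source of maps from a projective variety to projective space. A sheaf $\mathscr G$ *separates $\ell$-jets* at a closed point $x$ if $H^0(X,\mathscr G)\to\mathscr G/\mathfrak m_x^{\ell+1}\mathscr G$ is surjective. This paper concerns the following question.

**Question 1.1.** How positive must $L$ be at $x$ for $\omega_X\otimes L$ to separate $\ell$-jets there?

Over $\mathbf C$ and for $\ell=0$, lower bounds on the degrees of subvarieties suffice [AS95, Hel97]. Recently Han proved a linear bound in Fujita's freeness conjecture [Han26], and a proof of the conjecture has been announced [OAI26]. In positive characteristic no bound on degrees suffices, even on surfaces [GZZ22].

The known answer valid in all characteristics uses Seshadri constants:
$$\varepsilon(L;x)>n+\ell\quad\Longrightarrow\quad \omega_X\otimes L\text{ separates $\ell$-jets at }x,\qquad n=\dim X.\tag{1}$$
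This is due to Demailly over $\mathbf C$ [Dem92]. In positive characteristic it is due to Mustaţă and Schwede for $\ell=0$ [MS14] and to Murayama for all $\ell$ [Mur19, Thm. B]. Murayama also allows big line bundles and $F$-injective singularities [Mur19, Thm. 7.3.1].

A single curve of small degree through $x$ makes (1) inapplicable, however positive $L$ is in other directions. To take those directions into account, let $Z\ni x$ be a subvariety of positive dimension, and set
$$\tau_Z(L;x)=\sup\Bigl\{\tfrac jm \Bigm| \text{some } s\in H^0(X,L^{m})\text{ has } 0\ne s|_Z\in \mathfrak m_x^j\cdot L^{m}|_Z\Bigr\},$$
$$\varepsilon_d(L;x)=\inf_{Z\ni x,\ \dim Z=d}\tau_Z(L;x).$$
For ample $L$ we have $\varepsilon_1=\varepsilon$, and always $\varepsilon_d\ge\varepsilon$ (Lemma 2.1). Below, $\mathbf B_+(L)$ is the augmented base locus, which is empty when $L$ is ample.

**Theorem A.** *Let $X$ be a projective variety of dimension $n$ over an algebraically closed field. Let $x$ be a closed point at which $X$ is $F$-injective (in positive characteristic) or of dense $F$-injective type (in characteristic zero), for instance a smooth point. Let $L$ be a line bundle with $x\notin\mathbf B_+(L)$, and let $\ell\ge0$. Suppose that $\varepsilon_d(L;x)\ge c_d$ for real numbers $0<c_1\le\dots\le c_n$ with*
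$$\frac{\ell}{c_1}+\frac1{c_1}+\frac1{c_2}+\dots+\frac1{c_n}<1.\tag{2}$$
*Then $\omega_X\otimes L$ separates $\ell$-jets at $x$. If $x$ is a singular Cohen–Macaulay point, the last term $1/c_n$ may be omitted from* (2).

A constant sequence gives (1), including Murayama's singular version over algebraically closed fields. In general the Seshadri constant may be arbitrarily close to $1+\ell$. Condition (2) is optimal: every rational sequence for which the sum equals $1$, and every real sequence for which it exceeds $1$, admits a counterexample with $X$ smooth and $L$ big (Example 2.2).

A dimension count (Lemma 2.1) turns Theorem A into a statement of Angehrn–Siu type. Here $\operatorname{vol}_{X|Z}$ is the restricted volume, which equals $(L^d\cdot Z)$ for ample $L$.

**Corollary 1.2.** *In Theorem A, the hypothesis $\varepsilon_d(L;x)\ge c_d$ holds if*
$$\operatorname{vol}_{X|Z}(L)\ge c_d^{\,d}\cdot\operatorname{mult}_xZ$$
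*for every $d$-dimensional subvariety $Z\ni x$.*

For example, one may take $c_d=(\ell+1)d(d+1)$, which does not depend on $n$. The Angehrn–Siu theorem in [Mur19, Thm. D] asks for $\sum d/c_d\le1$ and has no multiplicities, but it is limited to $\ell=0$ and characteristic zero. By [GZZ22], the multiplicities cannot be dropped in positive characteristic. For smooth complex varieties and $\ell=0$, the corollary is within reach of Helmke's method [Hel97]; its point is that it covers all $\ell$ and all characteristics.

Our second result improves (1) using only one further invariant, the volume.

**Theorem B.** *Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field, $x$ a smooth closed point, and $L$ a Weil divisor. Suppose that $\varepsilon(L;x)\ge t>n+\ell-1$ and*
$$\operatorname{vol}(L)>\frac{t^n}{t-(n+\ell-1)}.$$
*Then $\mathcal O_X(K_X+L)$ separates $\ell$-jets at $x$.*

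Thus the threshold $n+\ell$ in (1) can be replaced by
$$n+\ell-1+\frac{\varepsilon(L;x)^n}{\operatorname{vol}(L)},$$
where the last term is at most $1$. For $n\ge2$ the bound is sharp for every rational $t\in(n+\ell-1,n+\ell]$. Over $\mathbf C$, the case $t=n+\ell$ is classical for ample $L$ [Laz04, Prop. 5.1.19], and the case of surfaces is close to Reider's theorem [Rei88].

The proof of Theorem A also applies to pairs.

**Theorem C.** *Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field, and let $\Delta\ge0$ be a $\mathbf Q$-divisor with $K_X+\Delta$ $\mathbf Q$-Cartier. Suppose that $(X,\Delta)$ is $F$-pure at $x$ (in positive characteristic) or of dense $F$-pure type at $x$ (in characteristic zero). Let $\gamma$ be the $F$-pure threshold, respectively the log canonical threshold, of $\mathfrak m_x$ on $(X,\Delta)$.*

*Let $D$ be a Cartier divisor and put $H=D-(K_X+\Delta)$. Suppose that $x\notin\mathbf B_+(H)$ and that $\varepsilon_d(H;x)\ge c_d$, where $0<c_1\le\dots\le c_n$ and*
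$$\int_0^\gamma\frac{dt}{c_{\lceil t\rceil}}<1.$$
*Then $\mathcal O_X(D)$ is globally generated at $x$.*

A constant sequence gives the condition $\varepsilon(H;x)>\gamma$ of [Mur19, Thms. C and 8.1.1].

Murayama used (1) to show that a smooth Fano variety with $\varepsilon(-K_X;x)\ge n+1$ is $\mathbf P^n$ [Mur19, Thm. A], following Bauer and Szemberg in characteristic zero [BS09]. Zhuang weakened the inequality to $\varepsilon>n$ and allowed singular Fano varieties [Zhu17]. He also removed the Fano hypothesis, but only in characteristic zero [Zhu18]; see [Mur19, Rem. 3.2.3]. The method behind Theorem B removes it in general.

**Theorem D.** *Let $X$ be a normal projective variety of dimension $n$ over an algebraically closed field. If $\varepsilon(-K_X;x)>n$ at some smooth closed point $x$, then $X\simeq\mathbf P^n$.*

### 1.1. Outline

Section 2 contains the examples and a question that we leave open. Section 3 collects facts about Frobenius.

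Section 4 proves Theorems A and C. The idea of cutting down by successive Frobenius thresholds comes from Cascini, Tanaka and Xu [CTX15]. We combine it with a Frobenius analogue of the deficit of Ein and Helmke [Ein97, Hel97], which we bound in each dimension by the pigeonhole principle.

Sections 5 and 6 prove Theorems B and D using Newton–Okounkov bodies [LM09]. Küronya and Lozovanu related simplices in these bodies to jets of adjoint bundles over $\mathbf C$ [KL17].

### 1.2. Notation and conventions

The ground field $k$ is algebraically closed. Varieties are integral, and $n\ge1$. We write $(R,\mathfrak m)$ for the local ring at $x$, and $q=p^e$ in characteristic $p$. For $F$-singularities we follow [Mur19, Ch. 5 and App. A].

If $L$ is Cartier near $x$, then $\varepsilon(L;x)$ is the supremum of $j/m$ such that $mL$ separates $j$-jets at $x$. This is the usual Seshadri constant for ample $L$, and the moving Seshadri constant for $\mathbf Q$-Cartier divisors on normal varieties [Mur19, Prop. 7.2.10]. We set $\operatorname{vol}(L)=\limsup n!\,h^0(mL)/m^n$. Taking powers of sections shows that $\varepsilon_d$ is homogeneous, so it extends to $\mathbf Q$-Cartier divisors.

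## 2. Motivation and examples

### 2.1. Seshadri constants of subvarieties

**Lemma 2.1.** *Suppose $x\notin\mathbf B_+(L)$, and let $Z\ni x$ have dimension $d\ge1$. Then*
$$\tau_Z(L;x)\ge\varepsilon(L;x)\qquad\text{and}\qquad \tau_Z(L;x)^d\ge\frac{\operatorname{vol}_{X|Z}(L)}{\operatorname{mult}_xZ}.$$
*If $L$ is ample, then $\varepsilon_1(L;x)=\varepsilon(L;x)$.*

*Proof.* We have $\mathfrak m^j\mathcal O_Z\ne\mathfrak m^{j+1}\mathcal O_Z$ for every $j$. So if $L^m$ separates $j$-jets, some section has order exactly $j$ on $Z$. This gives the first inequality.

The length of $\mathcal O_{Z}/\mathfrak m^j\mathcal O_Z$ is $\operatorname{mult}_xZ\cdot j^d/d!+O(j^{d-1})$. Comparing it with the dimension of the image of $H^0(X,L^m)$ on $Z$ gives the second.

On a curve $Z$, a nonzero section in $\mathfrak m^jL^m|_Z$ forces $m(L\cdot Z)\ge j\operatorname{mult}_xZ$. Hence $\tau_Z=(L\cdot Z)/\operatorname{mult}_xZ$ for ample $L$. ∎

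### 2.2. Optimality

**Example 2.2.** Let $0<c_1\le\dots\le c_n$ be rational numbers with $\ell/c_1+\sum1/c_i=1$. Write $1/c_i=a_i/N$, where $(a_1,\dots,a_n)$ is a primitive integer vector. Then $N=\ell a_1+\sum a_i$ is an integer.

Let $X$ be a projective toric resolution of $\mathbf P(1,a_1,\dots,a_n)$ that is an isomorphism over the chart $\mathbf A^n=\operatorname{Spec}k[z_1,\dots,z_n]$. Let $x$ be the origin, and put $\deg z_i=a_i$. Write $X\smallsetminus\mathbf A^n=E+E'$, where $E$ is the prime divisor with $\operatorname{ord}_E=-\deg$. Set $L=NE+N'E'$ with $N'\gg0$.

Then $H^0(X,mL)$ consists of the polynomials of degree at most $mN$. Some ample divisor is supported on $E+E'$, so $x\notin\mathbf B_+(L)$. Counting monomials gives
$$\varepsilon(L;x)=c_1,\qquad\operatorname{vol}(L)=c_1\cdots c_n.$$
On a $d$-dimensional subvariety through $x$, some $z_i$ with $i\ge d$ is not identically zero. The sections $z_i^{mc_i}$ then show that $\varepsilon_d(L;x)\ge c_d$.

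On the other hand,
$$\operatorname{ord}_E(f\,dz_1\wedge\dots\wedge dz_n)=-\deg f-\textstyle\sum a_i-1.$$
Every section $f\,dz_1\wedge\dots\wedge dz_n$ of $K_X+L$ therefore has $\deg f<\ell a_1$. The monomial $z_1^\ell$ does not occur in $f$, so $K_X+L$ does not separate $\ell$-jets at $x$.

A real sequence whose sum exceeds $1$ can be increased to a rational one whose sum equals $1$. This proves the optimality of (2). For $n\ge2$, the sequence $\bigl(t,\dots,t,\,t/(t-n-\ell+1)\bigr)$ shows that Theorem B is sharp.

**Example 2.3.** Let $1\le r<n$, let $X=\mathbf P^r\times\mathbf P^{n-r}$, and let $L=\mathcal O(a,N)$ with $N\gg a>0$. Powers of hyperplanes show that we may take $c_d=a$ for $d\le r$ and $c_d=N$ for $d>r$. Theorem A applies when $a>r+\ell$, which is exactly when $\omega_X\otimes L$ separates $\ell$-jets. Criterion (1) requires $a>n+\ell$.

**Example 2.4.** Let $X\subseteq\mathbf P^{n+1}$, with $n\ge2$, be the cone over a smooth quadric. Let $x$ be its vertex and $L=\mathcal O(n+\ell-1)$. With all $c_d=n+\ell-1$, the sum in (2) without its last term equals $1$. The bundle $\omega_X\otimes L=\mathcal O(\ell-1)$ does not separate $\ell$-jets at $x$. So the bound for singular points is attained as well.

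### 2.3. A remaining question

Theorems A and B are sharp, but we do not claim this for every instance of Corollary 1.2. Let $X$ be smooth and $L$ ample. Suppose that $(L^d\cdot Z)\ge b_1\cdots b_d\operatorname{mult}_xZ$ for all $Z\ni x$ of each dimension $d$, where $0<b_1\le\dots\le b_n$.

Apply Corollary 1.2 with $c_d=(b_1\cdots b_d)^{1/d}$. By Carleman's inequality, $\ell$-jets are separated if $\ell/b_1+\mathrm e\sum1/b_d<1$, where $\mathrm e=2.718\ldots$.

**Question 2.5.** Can $\mathrm e$ be replaced by $1$?

Theorem B gives a positive answer when $b_1=\dots=b_{n-1}$, and in particular for surfaces. We do not know the answer in general.

## 3. Preliminaries in positive characteristic

In this section $\operatorname{char}k=p>0$.

### 3.1. The pigeonhole principle

**Lemma 3.1** [Mur19, Lem. 5.2.2]. *Let $P\subsetneq R$ be an ideal with $\dim R/P\le d$, where $d\ge1$. There is an integer $r$ such that, for all $q$ and $\ell$,*
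$$\mathfrak m^{(d+\ell)q+r}\subseteq(\mathfrak m^{\ell+1})^{[q]}+P.$$

### 3.2. The trace of Frobenius

Let $\operatorname{Tr}^e\colon F^e_*\omega_X\to\omega_X$ be the trace. At $x$ it is Matlis dual to the Frobenius action $F^e$ on $H^n_{\mathfrak m}(R)$. It is therefore surjective at $F$-injective points.

At a smooth point with parameters $t_1,\dots,t_n$, write $\mathbf 1=(1,\dots,1)$. Then
$$\operatorname{Tr}^e(t^{\alpha}\,dt)=t^{(\alpha+\mathbf 1)/q-\mathbf 1}\,dt\tag{3}$$
if the exponent on the right is integral, and the trace is zero otherwise [Mur19, §2.4.1].

The next lemma is modeled on the result of Takagi and Watanabe that the $F$-pure threshold of $\mathfrak m$ exceeds $n-1$ only for regular rings [TW04].

**Lemma 3.2.** *If $R$ is Cohen–Macaulay and not regular, there is an integer $r$ such that, for all $e$ and $\ell$,*
$$\operatorname{Tr}^e\bigl(F^e_*(\mathfrak m^{(n+\ell-1)q+r}\omega_R)\bigr)\subseteq\mathfrak m^{\ell+1}\omega_R.$$

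*Proof.* Choose a minimal reduction $\mathfrak q=(t_1,\dots,t_n)$ of $\mathfrak m$, and $r$ with $\mathfrak m^{j+r}=\mathfrak q^j\mathfrak m^r$ for all $j\ge0$. By duality, we must show that $\mathfrak m^{(n+\ell-1)q+r}$ kills $F^e(\eta)$ whenever $\eta\in H^n_{\mathfrak m}(R)$ is killed by $\mathfrak m^{\ell+1}$.

Suppose first that $\ell=0$. Since $R$ is Cohen–Macaulay, $\eta=[z/(t_1\cdots t_n)]$ with $\mathfrak mz\subseteq\mathfrak q$. Since $\mathfrak q\ne\mathfrak m$, we have $z\in\mathfrak m$. Hence
$$\mathfrak m^{(n-1)q+r}z^q\subseteq\mathfrak q^{nq}\subseteq\mathfrak q^{[q]},$$
as required.

In general, $\mathfrak q^j=\mathfrak q^{[q]}\mathfrak q^{j-q}$ for $j\ge nq$. Thus
$$\mathfrak m^{(n+\ell-1)q+r}=(\mathfrak q^\ell)^{[q]}\,\mathfrak m^{(n-1)q+r}.$$
For $u\in\mathfrak q^\ell$, the class $u\eta$ is killed by $\mathfrak m$, and $F^e(u\eta)=u^qF^e(\eta)$. The case $\ell=0$ finishes the proof. ∎

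## 4. The lifting theorem

Let $M$ be a line bundle with $x\notin\mathbf B_+(M)$. We trivialize $M$ near $x$ and regard a section of $M^a$ as an element of $R$, calling $a$ its degree.

For every coherent sheaf $\mathscr F$, the sheaf $\mathscr F\otimes M^a$ is globally generated at $x$ for all $a\gg0$ [Mur19, Prop. 4.6.7]. In particular, every ideal of $R$ is generated by finitely many sections of a power of $M$.

### 4.1. Cutting systems

The constants $\varepsilon_d$ involve infinitely many subvarieties. We first extract a finite amount of data from them. This gives estimates that are uniform in $q$, and it also permits reduction modulo $p$.

**Definition 4.1.** A *cutting system* for $M$ with slopes $0<c_1\le\dots\le c_n$ consists of finite sets
$$\mathcal P_n=\{(0)\},\quad\mathcal P_{n-1},\quad\dots,\quad\mathcal P_0=\{\mathfrak m\}$$
of proper ideals of $R$, together with a section $s_P\in H^0(X,M^{a_P})$, $a_P\ge1$, for each $P\in\mathcal P_d$ with $d\ge1$. For each such $P$ we require:

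- (a) $\dim R/P\le d$;
- (b) $s_P\in\mathfrak m^{j_P}+P$ for an integer $j_P\ge c_d\,a_P$;
- (c) $P+(s_P)$ contains a product of members of $\mathcal P_{d-1}$, with repetitions allowed.

**Lemma 4.2.** *In any characteristic, if $\varepsilon_d(M;x)>c_d$ for all $d$, then a cutting system with these slopes exists.*

*Proof.* We use descending induction on $d$. Suppose that $\mathcal P_d$ consists of finitely many primes with $\dim R/P=d$. Each $P$ defines a subvariety through $x$, so there is a section $s_P\notin P$ satisfying (b).

Let $\mathcal P_{d-1}$ consist of the minimal primes of the ideals $P+(s_P)$. These have dimension $d-1$ by the principal ideal theorem. Condition (c) holds because $R$ is noetherian. ∎

For $\beta\ge0$, and with the convention $1/c_{n+1}=0$, put
$$\Phi(\beta)=\sum_{d=1}^n\min\{d+\ell,\beta\}\Bigl(\frac1{c_d}-\frac1{c_{d+1}}\Bigr).$$
By summation by parts, $\Phi(n+\ell)$ is the left side of (2), and $\Phi(n+\ell-1)=\Phi(n+\ell)-1/c_n$. When $\ell=0$, we have $\Phi(\beta)=\int_0^{\min\{\beta,n\}}dt/c_{\lceil t\rceil}$.

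The following estimate is the core of the proof. Here and below, $O(1)$ denotes a quantity bounded independently of $q$.

**Proposition 4.3.** *Suppose that $\operatorname{char}k=p>0$ and that $M$ has a cutting system with slopes $c_1,\dots,c_n$. Let $I_q\subsetneq R$ be ideals with*
$$I_q\supseteq(\mathfrak m^{\ell+1})^{[q]}+\mathfrak m^{N_q},\qquad N_q=\beta q+O(1).$$
*Then there are sections $g\in H^0(X,M^{a})$, depending on $q$, with*
$$(I_q:g)=\mathfrak m\qquad\text{and}\qquad 0\le a\le\Phi(\beta)\,q+O(1).$$

*Proof.* Independently of $q$, fix a product as in (c) for each $P$. Also fix finitely many sections generating each ideal of the system.

We construct sections $g_n,\dots,g_0$ and ideals $P_d\in\mathcal P_d$ such that $J_d=(I_q: g_d)$ is a proper ideal containing $P_d$. We keep track of the integers
$$b_d=\max\{j\ge0\mid\mathfrak m^j\not\subseteq J_d\}.$$
We start with $g_n=1$ and $P_n=(0)$.

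**Step 1.** *Passing from $d$ to $d-1$.*

Write $P=P_d$ and $s=s_P$. Since $s\in\mathfrak m$ and $J_d$ is $\mathfrak m$-primary, there is a largest $u_d\ge0$ with $s^{u_d}\notin J_d$. The ideal $J'=(J_d:s^{u_d})$ is proper and contains $P+(s)$. It therefore contains the chosen product $Q_1\cdots Q_N$ of members of $\mathcal P_{d-1}$.

Let $i\ge1$ be minimal with $Q_1\cdots Q_i\subseteq J'$. Some product $h$ of chosen generators of $Q_1,\dots,Q_{i-1}$ lies outside $J'$, where $h=1$ if $i=1$. The degree of $h$ is $O(1)$. Set
$$g_{d-1}=g_d\,s^{u_d}h,\qquad P_{d-1}=Q_i.$$
Then $J_{d-1}=(J':h)$ is proper and contains $P_{d-1}$.

**Step 2.** *The degree used in this step.*

By the definition of $b_{d-1}$, we have $\mathfrak m^{b_{d-1}}s^{u_d}h\not\subseteq J_d$. Also $s^{u_d}\in\mathfrak m^{u_dj_P}+P$ and $P\subseteq J_d$. Hence $\mathfrak m^{b_{d-1}+u_dj_P}\not\subseteq J_d$, which means that $u_dj_P\le b_d-b_{d-1}$. By (b), the degree of $s^{u_d}$ satisfies
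$$u_d\,a_P\le\frac{b_d-b_{d-1}}{c_d}.\tag{4}$$

**Step 3.** *The total degree.*

At the last stage $J_0=\mathfrak m$, so $b_0=0$. For $d\ge1$, the ideal $J_d$ contains $P_d+I_q$. Lemma 3.1, applied to the finitely many ideals of the system, gives
$$b_d\le\min\{d+\ell,\beta\}\,q+O(1).$$
By (4), the degree of $g=g_0$ is at most
$$\sum_{d=1}^n\frac{b_d-b_{d-1}}{c_d}+O(1)=\sum_{d=1}^nb_d\Bigl(\frac1{c_d}-\frac1{c_{d+1}}\Bigr)+O(1).$$
The coefficients $1/c_d-1/c_{d+1}$ are nonnegative, so this is at most $\Phi(\beta)q+O(1)$. ∎

### 4.2. Proof in positive characteristic

Theorems A and C both follow from the next result.

**Theorem 4.4.** *Suppose that $\operatorname{char}k=p>0$ and that $M$ has a cutting system with slopes $c_1,\dots,c_n$. Let $\mathscr F$ and $\mathscr G$ be coherent sheaves. For infinitely many $q$, suppose given $\mathcal O_X$-linear maps*
$$T_q\colon F^e_*(\mathscr F\otimes M^{m_q})\longrightarrow\mathscr G,\qquad m_q=\rho q+O(1),$$
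*which are surjective at $x$. Suppose that $T_q$ sends $F^e_*(\mathfrak m_x^{N_q}\mathscr F\otimes M^{m_q})$ into $\mathfrak m_x^{\ell+1}\mathscr G$, where $N_q=\beta q+O(1)$. If $\Phi(\beta)<\rho$, then $\mathscr G$ separates $\ell$-jets at $x$.*

*Proof.* If not, there is a nonzero linear functional $\lambda$ on $\mathscr G_x/\mathfrak m^{\ell+1}\mathscr G_x$ that kills all global sections. Consider the additive maps $\lambda_q=\lambda\circ T_q\colon\mathscr F_x\to k$ and the ideals
$$I_q=\{f\in R\mid\lambda_q(f\mathscr F_x)=0\}.$$
The ideal $I_q$ is proper because $T_q$ is surjective at $x$. It contains $(\mathfrak m^{\ell+1})^{[q]}$ by linearity of $T_q$, and it contains $\mathfrak m^{N_q}$ by hypothesis.

Take $g\in H^0(X,M^a)$ as in Proposition 4.3. Since $(I_q:g)=\mathfrak m$, the rule $v\mapsto\lambda_q(gv)$ defines a nonzero map on $\mathscr F_x/\mathfrak m\mathscr F_x$.

Now $m_q-a\to\infty$, because $\Phi(\beta)<\rho$. For large $q$, the space $H^0(X,\mathscr F\otimes M^{m_q-a})$ therefore surjects onto $\mathscr F_x/\mathfrak m\mathscr F_x$. So it contains a section $v$ with $\lambda_q(gv)\ne0$. Then $T_q(gv)$ is a global section of $\mathscr G$ not killed by $\lambda$, a contradiction. ∎

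The numerical conditions in Theorems A and C are strict. After multiplying all $c_d$ by a number slightly smaller than $1$, we may assume that $\varepsilon_d>c_d$. Lemma 4.2 then provides a cutting system. This is the only use we make of the hypotheses on $\varepsilon_d$.

*Proof of Theorem A in positive characteristic.* Apply Theorem 4.4 to the twisted traces
$$F^e_*(\omega_X\otimes L^q)\longrightarrow\omega_X\otimes L,$$
with $M=L$ and $\rho=1$. Lemma 3.1 allows $\beta=n+\ell$. At a singular Cohen–Macaulay point, Lemma 3.2 allows $\beta=n+\ell-1$. ∎

*Proof of Theorem C in positive characteristic.* Take $\ell=0$, and choose $\beta>\gamma$ with $\Phi(\beta)<1$. Twisting the trace of the pair by $D$ gives
$$T_q\colon F^e_*\mathcal O_X\bigl(D+\lceil(q-1)H\rceil\bigr)\longrightarrow\mathcal O_X(D).$$
We use the description of $F$-purity in [Mur19, Cor. 5.4.7]. Since $(X,\Delta)$ is $F$-pure at $x$, the map $T_q$ is surjective at $x$ for all large $q$. Since $(X,\Delta,\mathfrak m_x^\beta)$ is not $F$-pure at $x$, the containment required in Theorem 4.4 holds with $N_q=\lfloor(q-1)\beta\rfloor$ for infinitely many $q$.

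Choose $r$ with $rH$ Cartier, and put $M=\mathcal O_X(rH)$. Pass to infinitely many such $q$ for which $q-1=rm_q+i$ with a fixed remainder $i$. The source of $T_q$ is then $F^e_*(\mathscr F\otimes M^{m_q})$, where $\mathscr F=\mathcal O_X(D+\lceil iH\rceil)$.

Here $\rho=1/r$. The slopes for $M$ are $rc_d$, which replaces $\Phi$ by $\Phi/r$. So Theorem 4.4 applies. ∎

### 4.3. Proof in characteristic zero

*Proof of Theorems A and C in characteristic zero.* Let $M$ be $L$ or $\mathcal O_X(rH)$, and choose a cutting system as above. Its ideals extend to an affine neighborhood of $x$ on which (a)–(c) hold. Choose also an ample line bundle $A$ and a section of some $M^a\otimes A^{-1}$, $a\ge1$, that does not vanish at $x$.

Spread out $X$, $x$, the divisors and this finite collection of data over a finitely generated $\mathbf Z$-subalgebra of $k$, as in [Mur19, §§5.6, 7.3.2 and 8.1]. After localizing the base, the following hold on the geometric fibers over all closed points.

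1. The fiber is integral. It is normal if $X$ is normal, and it is singular and Cohen–Macaulay at $x$ if $X$ is.
2. The point $x$ lies outside $\mathbf B_+(M)$, because the chosen section remains nonzero at $x$.
3. The reduced data form a cutting system with the same slopes. Indeed, (a) bounds the dimensions of finitely many fibers, while (b) and (c) are finitely many ideal memberships. No primality is required.
4. The sheaf $\mathscr G=\omega_X\otimes L$, respectively $\mathcal O_X(D)$, specializes to the corresponding sheaf on the fiber. By generic flatness and cohomology and base change, the corank of $H^0(\mathscr G)\to\mathscr G/\mathfrak m_x^{\ell+1}\mathscr G$ is the same on the fiber as on $X$.

For Theorem A, choose a fiber that is $F$-injective at $x$. For Theorem C, fix $\beta>\gamma$ with $\Phi(\beta)<1$. By [Mur19, Thm. 5.6.8], we can choose a fiber on which the pair is $F$-pure at $x$ and the $F$-pure threshold of $\mathfrak m_x$ is less than $\beta$. These properties are unchanged on passing from a finite residue field to its algebraic closure.

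By §4.2, the corank in (4) is zero on this fiber. It is therefore zero on $X$. ∎

## 5. Seshadri constants and volumes

In this section $X$ is normal and $x$ is a smooth point.

### 5.1. Definition and basic properties

Identify $\widehat R$ with $k[[t_1,\dots,t_n]]$. Order exponents first by total degree $|\alpha|$ and then lexicographically. Let $\nu(f)$ be the smallest exponent occurring in a nonzero power series $f$.

For a Weil divisor $D$, trivialized near $x$, let
$$\Gamma(D)=\nu\bigl(H^0(X,\mathcal O_X(D))\smallsetminus\{0\}\bigr).$$
The Newton–Okounkov body $\Delta(D)$ is the closed convex hull of $\bigcup_{m\ge1}\Gamma(mD)/m$. Write $e_1,\dots,e_n$ for the standard basis, and $\Sigma$ for the simplex with vertices $0,e_1,\dots,e_n$.

Gaussian elimination and multiplication of sections give the following facts.

- (i) $\#\Gamma(D)=h^0(D)$.
- (ii) $\Delta(D)+\Delta(D')\subseteq\Delta(D+D')$.
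- (iii) $D$ separates $\ell$-jets at $x$ if and only if $\Gamma(D)$ contains every $\alpha\in\mathbf N^n$ with $|\alpha|\le\ell$.

In particular, $\varepsilon(D;x)\Sigma\subseteq\Delta(D)$ whenever $\varepsilon(D;x)>0$.

On a toric variety, interior lattice points of the polytope of $L$ give sections of $K_X+L$. Formula (3) yields the following substitute.

**Lemma 5.1.** *Let $L$ be a Weil divisor with $\varepsilon(L;x)>0$, and let $\alpha\in\mathbf N^n$. If $\alpha+\mathbf 1$ lies in the interior of $\Delta(L)$, then $\alpha\in\Gamma(K_X+L)$.*

*Proof.* Choose sections $s_0,\dots,s_n$ of some $m_0L$ with values $0,e_1,\dots,e_n$.

**Step 1.** *For each Weil divisor $B$, some positive multiple $m$ of $m_0$ has $H^0(B+mL)\ne0$.*

Distinct monomials of the same degree in the $s_i$ have distinct values. So the $s_i$ satisfy no nontrivial homogeneous relation on $X$. Their restrictions to any prime divisor do satisfy one, since that divisor has dimension $n-1$. A product of powers of such relations vanishes along the negative part of $B$, which proves the claim.

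**Step 2.** *For all integers $q\gg0$, we have $q(\alpha+\mathbf 1)-\mathbf 1\in\Gamma(K_X+qL)$.*

Consider the semigroup
$$S=\{(m,\mu)\mid m\ge1,\ \mu\in\Gamma(mL)\}\cup\{0\}.$$
It generates $\mathbf Z^{n+1}$ as a group, by the choice of the $s_i$ and by Step 1 with $B=L$. Choose a finitely generated subsemigroup $S'\ni0$ that still generates $\mathbf Z^{n+1}$ and whose cone $C$ contains $(1,\alpha+\mathbf 1)$ in its interior. By Khovanskii's theorem [Kho92], $S'$ contains all lattice points of some translate of $C$.

By Step 1 there is a nonzero section $\sigma$ of $K_X+m_1L$ for some $m_1\ge1$. For all $q\gg0$ we have
$$q\,(1,\alpha+\mathbf 1)-\bigl(m_1,\ \mathbf 1+\nu(\sigma)\bigr)\in S'.$$
The required section is thus $\sigma$ times a monomial in finitely many fixed sections representing the generators of $S'$.

**Step 3.** *Positive characteristic.*

The twisted trace $F^e_*\mathcal O_X(K_X+qL)\to\mathcal O_X(K_X+L)$ is defined on the smooth locus, and extends by normality. Apply it to the section from Step 2. The map $\mu\mapsto(\mu+\mathbf 1)/q-\mathbf 1$ preserves the order of exponents. By (3), the image is nonzero and has value $\alpha$.

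**Step 4.** *Characteristic zero.*

Take a resolution $X'\to X$ that is an isomorphism near $x$. Let $L'$ be the strict transform of $L$ plus a large multiple of the reduced exceptional divisor. The finitely many sections used in Step 2 then lift to the corresponding divisors on $X'$. Moreover $\Gamma(K_{X'}+L')\subseteq\Gamma(K_X+L)$.

Spread out these sections, together with a basis of $H^0(K_{X'}+L')$ having distinct values. Each value is determined by finitely many Taylor coefficients. So on a general closed fiber all these values are unchanged, and so is $h^0(K_{X'}+L')$. By (i), the set $\Gamma(K_{X'}+L')$ is unchanged too. The monomials from Step 2 are available on this fiber, and Step 3 shows that this set contains $\alpha$. ∎

### 5.2. Proof of Theorem B

Put $N=n+\ell-1$. By (iii) and Lemma 5.1, it suffices to show that $y=\alpha+\mathbf 1$ is interior to $\Delta(L)$ for every $\alpha\in\mathbf N^n$ with $|\alpha|\le\ell$.

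Suppose that it is not. There is then a vector $u\ne0$ with
$$\langle u,z\rangle\le h:=\langle u,y\rangle\qquad\text{for all }z\in\Delta(L).$$
Since $0\in\Delta(L)$ and all $y_i$ are positive, some $u_i$ is positive. Normalize so that $\max u_i=1$.

The inclusion $t\Sigma\subseteq\Delta(L)$ gives $t\le h$. Hence
$$N<t\le h=|y|-\sum_iy_i(1-u_i)\le N+1-\sum_i(1-u_i).$$
In particular $0<u_i\le1$ for all $i$, and
$$\prod_iu_i\ge1-\sum_i(1-u_i)\ge h-N.$$
The set $\Gamma(mL)$ lies in the simplex $\{z\ge0\mid\langle u,z\rangle\le mh\}$. Counting lattice points and using (i), we obtain
$$\operatorname{vol}(L)\le\frac{h^n}{\prod u_i}\le\frac{h^n}{h-N}.$$
The function $h^n/(h-N)$ is nonincreasing on $(N,N+1]$, because $(n-1)(h-N)\le N$ there. Thus $\operatorname{vol}(L)\le t^n/(t-N)$, contrary to the hypothesis. ∎

## 6. Characterizations of projective space

We show that the sections of a suitable ample divisor are exactly its jets up to some order. This lets us degenerate $X$ to $\mathbf P^n$. The rationality argument in Step 2 follows [BS09].

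*Proof of Theorem D.* Write $\varepsilon=\varepsilon(-K_X;x)>n$, and let $D$ be very ample. For $m\ge1$ we have $\varepsilon(mD-K_X;x)>0$ and
$$\Delta(mD)+\varepsilon\Sigma\subseteq\Delta(mD-K_X).\tag{5}$$

**Step 1.** *There are integers $r_m$ with $\Gamma(mD)=r_m\Sigma\cap\mathbf Z^n$.*

Let $\alpha\in\Gamma(mD)$ with $\alpha_j\ge1$. Let $\alpha'$ be either $\alpha-e_j$ or $\alpha-e_j+e_i$. For small $\eta>0$, write
$$\alpha'+\mathbf 1=(1-\eta)\alpha+z,\qquad z=\eta\alpha+\mathbf 1+\alpha'-\alpha.$$
The first summand lies in $\Delta(mD)$, since $0\in\Gamma(mD)$. The vector $z$ has positive entries, and $|z|\le n+\eta|\alpha|<\varepsilon$. So $z$ is interior to $\varepsilon\Sigma$.

By (5) and Lemma 5.1, we get $\alpha'\in\Gamma(mD)$. These moves lead from $\alpha$ to every exponent of total degree at most $|\alpha|$, which proves the claim.

**Step 2.** *After replacing $D$ by a multiple, $r_m=mr$ for an integer $r\ge1$.*

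The sequence $r_m$ is superadditive. The number $r=\sup r_m/m$ is finite, because $h^0(mD)=O(m^n)$. Hence $\Delta(mD)=mr\Sigma$.

By (5) and Lemma 5.1, every integer $j\ge0$ with $j+n<mr+\varepsilon$ satisfies $j\le r_m\le mr$. So no interval $(mr,\,mr+\varepsilon-n)$ contains an integer. The multiples of an irrational number are dense modulo $1$, so $r$ is rational.

Replace $D$ by a multiple to make $r$ an integer. Taking $j=mr$ then gives $r_m=mr$.

**Step 3.** *Degeneration to $\mathbf P^n$.*

By Steps 1 and 2, the maps $H^0(X,mD)\to R/\mathfrak m^{mr+1}$ are bijective. Let $V_m^j\subseteq H^0(X,mD)$ be the space of sections of order at least $j$ at $x$. Form the Rees algebra
$$\mathcal R=\bigoplus_{m\ge0}\ \bigoplus_{j\in\mathbf Z}V_m^j\,w^{-j}.$$
Each piece $\mathcal R_m$ is a finite free graded $k[w]$-module. The quotient
$$\mathcal R/w\mathcal R=\bigoplus_{m\ge0}\bigoplus_{j=0}^{mr}\mathfrak m^j/\mathfrak m^{j+1}$$
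is the $r$th Veronese subring of a polynomial ring in $n+1$ variables. By the graded Nakayama lemma, $\mathcal R_1$ generates $\mathcal R$ over $k[w]$.

Thus $\operatorname{Proj}\mathcal R\to\mathbf A^1$ is flat and projective. Its fiber over $0$ is $\mathbf P^n$, and all its other closed fibers are isomorphic to $X$. In a flat projective family, the locus of geometric fibers isomorphic to $\mathbf P^n$ is open [Gro68, §8]. Hence $X\simeq\mathbf P^n$. ∎

## Bibliography

[AS95] U. Angehrn and Y.-T. Siu, *Effective freeness and point separation for adjoint bundles*, Invent. Math. 122 (1995).

[BS09] T. Bauer and T. Szemberg, *Seshadri constants and the generation of jets*, J. Pure Appl. Algebra 213 (2009).

[CTX15] P. Cascini, H. Tanaka and C. Xu, *On base point freeness in positive characteristic*, Ann. Sci. Éc. Norm. Supér. 48 (2015).

[Dem92] J.-P. Demailly, *Singular Hermitian metrics on positive line bundles*, Lecture Notes in Math. 1507 (1992).

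[Ein97] L. Ein, *Multiplier ideals, vanishing theorems and applications*, Proc. Sympos. Pure Math. 62, Part 1 (1997).

[Gro68] A. Grothendieck, *Le groupe de Brauer I*, in Dix exposés sur la cohomologie des schémas (1968).

[GZZ22] Y. Gu, L. Zhang and Y. Zhang, *Counterexamples to Fujita's conjecture on surfaces in positive characteristic*, Adv. Math. 400 (2022).

[Han26] J. Han, *A linear bound for Fujita's freeness conjecture*, arXiv:2609.01574.

[Hel97] S. Helmke, *On Fujita's conjecture*, Duke Math. J. 88 (1997).

[Kho92] A. G. Khovanskii, *Newton polyhedron, Hilbert polynomial, and sums of finite sets*, Funct. Anal. Appl. 26 (1992).

[KL17] A. Küronya and V. Lozovanu, *Infinitesimal Newton–Okounkov bodies and jet separation*, Duke Math. J. 166 (2017).

[Laz04] R. Lazarsfeld, *Positivity in algebraic geometry I*, Springer (2004).

[LM09] R. Lazarsfeld and M. Mustaţă, *Convex bodies associated to linear series*, Ann. Sci. Éc. Norm. Supér. 42 (2009).

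[MS14] M. Mustaţă and K. Schwede, *A Frobenius variant of Seshadri constants*, Math. Ann. 358 (2014).

[Mur19] T. Murayama, *Seshadri constants and Fujita's conjecture via positive characteristic methods*, Ph.D. thesis, University of Michigan, arXiv:1905.03839.

[OAI26] OpenAI, *Fujita's freeness conjecture*, preprint (2026), github.com/openai/math.

[Rei88] I. Reider, *Vector bundles of rank 2 and linear systems on algebraic surfaces*, Ann. of Math. 127 (1988).

[TW04] S. Takagi and K.-i. Watanabe, *On F-pure thresholds*, J. Algebra 282 (2004).

[Zhu17] Z. Zhuang, *Fano varieties with large Seshadri constants in positive characteristic*, arXiv:1707.02682.

[Zhu18] Z. Zhuang, *Fano varieties with large Seshadri constants*, Adv. Math. 340 (2018).
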